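# A Short Proof of the Ackermannian Upper Bound for Vector Addition Systems with Nested Zero Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector addition system with states and nested zero tests (VASSnz) may test a counter for zero only together with all counters before it. Guttenberg, Czerwiński and Lasota proved that sections of VASSnz can be asymptotically overapproximated, and reachability therefore decided, in Ackermannian time. For dimension $d$ and $k$ priorities their bound is $\mathfrak F_{2kd+2k+2d+4}$. Their proof extends the KLM decomposition. We give a shorter proof by induction on the dimension, which needs neither a ranking function nor bounds for well-quasi-orders. It also lowers the bound to $\mathfrak F_{kd+k+d+3}$.

**Index Terms.** Vector Addition Systems, Nested Zero Tests, Reachability, Fast-Growing Complexity

## I. Introduction

A vector addition system with states (VASS) is a finite automaton that increments and decrements non-negative counters. Mayr, Kosaraju and Lambert [11, 7, 8] decided its reachability problem by the method now called KLM decomposition. Leroux and Schmitz [10] derived an Ackermannian upper bound from this method, and matching lower bounds followed [4, 9].

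Arbitrary zero tests make reachability undecidable. Reinhardt [14] showed that it remains decidable for *nested* tests, which always test an initial segment of the counters. Bonnet [2] gave another proof, using inductive invariants. By [1], decidability also follows from the recent result for pushdown VASS [6].

The Ackermannian bound for VASSnz is due to Guttenberg, Czerwiński and Lasota [5]. They prove a stronger statement, called *approximability*, by extending KLM to systems whose edges carry monotone relations. Their algorithm repeatedly repairs seven interacting conditions and calls a backward coverability procedure. Both the main loop and this procedure are analysed through a length function theorem for Dickson's lemma.

**Our contribution.** We reprove the main theorem of [5] and the generic theorem behind it, with smaller bounds.

| Sections of | Bound in [5] | Bound here |
|---|---|---|
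| VASSnz of dimension $d$ with $k$ priorities | $\mathfrak F_{2kd+2k+2d+4}$ (Thm. V.6) | $\mathfrak F_{kd+k+d+3}$ (Thm. V.3) |
| monotone extended VASS of dimension $d$, labels approximable in $\mathfrak F_\alpha$ | $\mathfrak F_{\alpha+2d+2}$ (Thm. V.5) | $\mathfrak F_{\alpha+d+2}$ (Thm. V.2) |

In particular, the $d$ levels spent on coverability can be avoided, which answers a question of [5]. The proof has two steps.

In step 1 we require approximations to respect all linear equations with coefficients up to a given *precision*. A pigeonhole argument on the precision shows that such approximations compose (Lemma IV.8). It then suffices to treat runs from one state to itself, in isolation from the rest of the system.

In step 2 we show that such a run either is covered by an explicit pumping construction, or keeps a small linear form bounded (Lemma VI.5). Storing this form in the state lowers the dimension, and induction applies.

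There is no global characteristic system, no cleaning phase, no rank and no coverability algorithm. The outside tools are Cramer's rule, Euler tours and a bound on minimal solutions of linear equations.

Several ingredients are borrowed.

- The model, the removal of the highest zero test, the demand that base points be true solutions, and the placing of all periods on the first use of an edge come from [5]. Treating nested tests as nested monotone closures goes back to [14].
- Pumping up and down is the classical argument of [11, 7, 8].
- Lemma VI.4 is Rackoff's induction [13]. Its use for finding pumps comes from [10], as does the cycle space as a measure of progress. A Rackoff-style argument also occurs in [6].
- For VASS with three counters, an alternative between pumping and a bounded linear form appears in [3, 15].

What we add is the notion of precision and the induction it permits. The semilinearity result of [5] rests on a stronger kind of approximation with a separate proof, and we do not treat it.

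**Outline of the paper.** Sections II and III fix notation and the models. Section IV develops approximations with a precision. Section V derives the main results from a theorem on loops, which Section VI proves. Section VII concludes.

## II. Preliminaries

We write $x[j]$ for an entry of a vector, $\|x\|$ for the largest absolute value of an entry, and $\mathbf 1$ for the all-ones vector. An integer vector is *positive* if all its entries are at least $1$. Sizes are measured in unary, and the description of a subset of $\mathbb N^n$ has size greater than $n$. Binary input costs one exponential, which affects none of the theorems.

A *linear set* has the form $b+P\mathbb N^r$ with $b\in\mathbb N^n$ and $P\in\mathbb N^{n\times r}$. We call $b$ its *base* and the columns of $P$ its *periods*. A *hybridlinear* set allows finitely many bases with common periods. A *semilinear* set is a finite union of linear sets.

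Relations are regarded as sets of vectors. The *effect* of a pair $(u,v)$ is $v-u$. A relation $R\subseteq\mathbb N^n\times\mathbb N^n$ is *monotone* if $(u,v)\in R$ implies $(u+z,v+z)\in R$ for all $z\in\mathbb N^n$.

**Proposition II.1** (Pottier [12]). *For $C\in\mathbb Z^{\ell\times r}$, every minimal non-zero solution $z\in\mathbb N^r$ of $Cz=0$ satisfies $\|z\|\le(1+r\|C\|)^\ell$.*

Apply this to $C$ and to $(C\mid -e)$. In elementary time we obtain a finite set $S$ and a matrix $U$, both non-negative, such that the non-negative solutions of $Cz=0$ form $U\mathbb N^h$ and those of $Cz=e$ form $S+U\mathbb N^h$.

**Fast-growing functions.** Let $F_1(m)=2m$, $F_{\alpha+1}(m)=F_\alpha^m(1)$ and $F_\omega(m)=F_m(m)$, where exponents denote iteration. The class $\mathfrak F_\alpha$ consists of the bounds $F_\alpha\circ r$ with $r$ a composition of functions from lower levels. For finite $\alpha\ge2$, every function in $\mathfrak F_\alpha$ is below a fixed iterate of $F_\alpha$, and

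$$F_\alpha^j(m)\le F_\alpha^j(F_{\alpha+1}(m))=F_{\alpha+1}(m+j).\tag{1}$$

Throughout, $f$ denotes a function $F_\alpha^\kappa$ with $\alpha\ge2$ and $\kappa\ge1$, and constants hidden in $O(\cdot)$ are absolute. As $f(m)\ge2^m$, a fixed elementary computation on data of size $f^{O(1)}(m)$ takes time $f^{O(1)}(m)$.

## III. Extended Vector Addition Systems

Let $\mathcal C$ be a class of relations. A *$\mathcal C$-eVASS* $\mathcal V$ is a finite directed multigraph on a set $Q$ of states, in which each strongly connected component (SCC) has a number of counters. Each edge is labelled with a relation between the counter vectors at its two ends. Labels inside an SCC belong to $\mathcal C$. Labels between SCCs belong to $\mathcal C$ or are semilinear, which includes the creation and deletion of counters allowed in [5].

A *run* is a sequence $p_0(x_0),\dots,p_\ell(x_\ell)$ in which each *step* $(x_i,x_{i+1})$ lies in the label of an edge $p_i\to p_{i+1}$. It is a *loop* if $p_0=p_\ell$. The relation $\mathrm{Rel}(\mathcal V,p,q)$ collects the pairs $(x_0,x_\ell)$ of runs from $p$ to $q$. A *section* is obtained by intersecting such a relation with a semilinear set and then projecting. The *dimension* of $\mathcal V$ is the maximum, over all states $q$, of the dimension of the rational span of the effects of loops at $q$.

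An eVASS is *monotone* if all labels inside SCCs are monotone. We call it a *net over $\mathcal C$* if all states have the same counters and all labels are monotone members of $\mathcal C$. Thus each SCC of a monotone eVASS is a net.

In a *VASSnz*, every label inside an SCC either adds a fixed integer vector, or tests that the first $j$ counters are zero and changes nothing. The number of values $j$ that occur is the number of *priorities*.

Every run can be cut as follows: go to the last visit of the current state, take one step, and repeat. This gives:

**Remark III.1.** $\mathrm{Rel}(\mathcal V,p,q)$ is the union, over the simple paths from $p$ to $q$, of the compositions in which the loop relations $\mathrm{Rel}(\mathcal V,p',p')$ of the states on the path alternate with the labels of its edges.

## IV. Algorithm Toolbox

We first recall the property to be proved.

**Definition IV.1** ([5]). Let $L\supseteq X$ be hybridlinear. We write $X\trianglelefteq_g L$ if $x+tw\in X$ whenever $x\in L$, the vector $w$ is a sum of periods of $L$ using each at least once, and $t\ge g(\mathrm{size}(X)+\mathrm{size}(x)+\mathrm{size}(w))$.

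A class is *approximable in $\mathfrak F_\alpha$* if, for some $g\in\mathfrak F_\alpha$, an $\mathfrak F_\alpha$ algorithm writes each member $X$ as a finite union of members $X_j$ and outputs sets $L_j$ with $X_j\trianglelefteq_g L_j$. If $X$ is given as a monotone relation, the $X_j$ must be monotone too.

We read the last clause as it is used in [5], where it is invoked on inputs known to be monotone.

Our induction uses a different invariant.

**Definition IV.2.** A *scheme* for $X\subseteq\mathbb N^n$ with *threshold* $\theta\colon\mathbb N\to\mathbb N$ consists of integer equations $Cz=e$ and an *output map* $\varphi(z)=b+Pz$, with $b$ and $P$ over $\mathbb N$, such that

$$\varphi(z+tw)\in X$$

for every integer solution $z$, every positive $w$ with $Cw=0$, and every integer $t\ge\theta(\|z\|+\|w\|)$.

A *patch* of $X$ is a scheme with no equations and with $b\in X$. We identify it with the linear set $b+P\mathbb N^r$.

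A scheme, or a list of schemes, has *cost* $g(m)$ if it is computed in time $g(m)$ and has threshold $s\mapsto g(m+s)$. All our bounds are strictly increasing functions, and such a function $h$ satisfies $h(m)+s\le h(m+s)$. Hence costs compose: cost $g(m')$ with $m'\le h(m)$ implies cost $(g\circ h)(m)$.

An *$m$-space* is a non-empty affine subspace of $\mathbb Q^n$ defined by equations whose coefficients and constants are integers in $[-m,m]$. At most $n$ equations are needed. We write $A_m(x)$ for the smallest $m$-space containing $x$. It can only shrink as $m$ grows.

**Definition IV.3.** A patch $L$ *$m$-captures* $x$ if $x\in L\subseteq A_m(x)$. An *$m$-cover* of $X$ is a finite list of patches of $X$ that together $m$-capture every point of $X$. We call $m$ the *precision*.

A class is *$\alpha$-tame*, with constant $\kappa$, if an algorithm given a member $X$ and $m\ge\mathrm{size}(X)$ produces an $m$-cover of $X$ with cost $F_\alpha^\kappa(m)$.

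**Example IV.4.** The set $X=\{(x,y)\mid y\le x^2\}$ from [5] has the patch $\mathbb N^2$. This patch says nothing about the line $x=3$, on which $X$ is finite. A $3$-cover must treat that line separately, by listing its ten points of $X$.

**Lemma IV.5.** *The semilinear sets are $2$-tame. If $\mathcal C$ is $\alpha$-tame, then so is the class of sets $X\cap A$ with $X\in\mathcal C$ and $A$ given by linear equations.*

*Proof.* For semilinear $X$ and each $m$-space $A$, Proposition II.1 writes $X\cap A$ as a union of linear sets. These are patches with threshold $s\mapsto s$.

For the second claim, keep those patches of an $m$-cover of $X$ that lie in $A$. They suffice because $m\ge\mathrm{size}(A)$ gives $A_m(x)\subseteq A$ for all $x\in A$. ∎

From now on we enlarge every tame class in these two ways. The next lemma turns a scheme into patches that capture all its solutions with large entries.

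**Lemma IV.6.** *There is $D=f^{O(1)}(m)$, with $D\ge f(m)$, such that the following holds. From a scheme for $X$ of cost $f(m)$ one obtains, with cost $f^{O(1)}(m)$, a list of patches of $X$ that $m$-captures $\varphi(z)$ for every solution $z\ge D\mathbf 1$.*

*Proof.* For each $m$-space $A$, add the equations $\varphi(z)\in A$. The result is still a scheme with the same threshold. Compute its non-negative solutions $S+U\mathbb N^h$, and discard $A$ unless $u=U\mathbf 1$ is positive. For each $z_0\in S$ put

$$z_1=z_0+f(m+\|z_0\|+\|u\|)\,u,$$

and output the map $c\mapsto\varphi(z_1+Uc)$.

This is a patch of $X$ inside $A$. Its base $\varphi(z_1)$ lies in $X$ by the scheme property. Moreover $z_1+U(c+tw)=(z_1+Uc)+tUw$, and $Uw$ is a positive homogeneous solution whenever $w$ is positive. The cost is $f^{O(1)}(m)$. Choose $D$ above all entries of all the $z_1$.

Now let $z\ge D\mathbf 1$ be a solution, and take $A=A_m(\varphi(z))$. Write $z=z_0+Uc$ with $z_0\in S$. As $z-z_0$ is positive, $U$ has no zero row, so $A$ was not discarded. The vector $z-z_1$ is a non-negative homogeneous solution. Hence $z\in z_1+U\mathbb N^h$. ∎

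A solution with large entries exists unless a small linear form prevents it.

**Lemma IV.7.** *There is an increasing elementary function $E\ge1$ such that, for every integer matrix $P$ of size at most $D$ and every $c\in\mathbb N^r$, one of the following holds.*

- *(a) $Pc=Pc'$ for some integer vector $c'\ge D\mathbf 1$.*
- *(b) There is an integer row $\lambda$ with $\lambda P\ne0$ and $\|\lambda\|\le E(D)$, such that $|\lambda Pc'|\le E(D)$ whenever $0\le c'\le c$.*

*Proof.* Cramer's rule gives a bound $N$, elementary in $D$, such that the following holds for every set $I$ of columns.

If $I$ spans the column space, then $Pv=0$ for an integer vector $v$ that is positive outside $I$ and has $\|v\|\le N$. To find it, express a positive multiple of the sum of the other columns through those in $I$. If $I$ does not span, some integer row $\lambda$ with $\|\lambda\|\le N$ vanishes on the columns in $I$ but not on all columns.

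Take $I=\{i\mid c[i]\ge D(N+1)\}$. In the first case, $c'=c+Dv$ gives (a). In the second, only columns outside $I$ contribute to $\lambda Pc'$, and their coefficients are below $D(N+1)$. This gives (b). ∎

Let $\exists\mathcal C$ be the class of finite unions of sets

$$\pi\big((X_1\times\dots\times X_r)\cap A\big),\tag{2}$$

where each $X_i$ is in $\mathcal C$ or semilinear, $A$ is given by linear equations, and $\pi$ is a projection. An expression built from such sets by union, intersection, composition and projection can be put in this form in elementary time.

**Lemma IV.8.** *If $\mathcal C$ is $\alpha$-tame with constant $\kappa$, then for $X\in\exists\mathcal C$ and $m\ge\mathrm{size}(X)$ one obtains an $m$-cover of $X$ with cost $F_{\alpha+1}(O(\kappa m))$.*

*Proof.* It suffices to treat one set (2). Let $f=F_\alpha^\kappa$ and $m_0=m$. In round $j=0,\dots,m$, compute $m_j$-covers of all the $X_i$. Every choice of one patch $b_i+P_i\mathbb N^{r_i}$ per factor gives a scheme for $X$. Its equations say that the tuple $(b_i+P_ic_i)_i$ lies in $A$, and its output is the projection of this tuple.

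These schemes have cost $f^{O(1)}(m_j)$. Apply Lemma IV.6 to all of them, with bound $D_j$, and output the resulting patches. Put $m_{j+1}=(mD_j+1)E(D_j)$. The total cost is $f^{O(m)}(m)$, which is within the claim by (1).

Consider a tuple $x=(x_1,\dots,x_r)\in A$ with $x_i\in X_i$. The sum $\sum_i\dim A_{m_j}(x_i)$ is at most $m$ and does not increase with $j$. So some round $j$ has

$$A_{m_j}(x_i)=A_{m_{j+1}}(x_i)\quad\text{for all } i.$$

In that round choose patches that $m_j$-capture the $x_i$, and write $x_i=b_i+P_ic_i$. Apply Lemma IV.7 to $P_i$, $c_i$ and $D_j$.

In case (b) we would have $\|\lambda\|,|\lambda x_i|\le m_{j+1}$. Then $\lambda$ would be constant on $A_{m_{j+1}}(x_i)$, which contains the patch. This contradicts $\lambda P_i\ne0$.

So case (a) holds for every $i$. The scheme therefore has a solution with all entries at least $D_j$ and with output $\pi(x)$. By Lemma IV.6, $\pi(x)$ is captured. ∎

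Finally, we translate between the two notions.

**Lemma IV.9.** *Let $\alpha\ge2$.*

1. *If $\mathcal C$ is $\alpha$-tame, then $\exists\mathcal C$ is approximable in $\mathfrak F_{\alpha+1}$, with parts $X_j=X\cap L_j$.*
2. *If $\mathcal C$ is approximable in $\mathfrak F_\alpha$ and effectively closed in $\mathfrak F_\alpha$ under intersection with semilinear sets, then $\mathcal C$ is $(\alpha+1)$-tame.*

*Proof.* (1) Let the $L_j$ be the patches given by Lemma IV.8 for $m=\mathrm{size}(X)$. We describe $X\cap L_j$ with size at least $m$. Let $L_j=b+P\mathbb N^r$, and let $x,w$ be as in Definition IV.1. The case $r=0$ is trivial.

Even if $P$ repeats columns, $rw=Pw'$ for a positive $w'$. Also $x+iw=b+Pz_i$ for $0\le i<r$. Since $P$ is non-negative, $w'$ and the $z_i$ can be chosen of norm at most $r(\|x\|+\|w\|+1)$. The patch property for the pairs $(z_i,w')$ gives $X\cap L_j\trianglelefteq_g L_j$. By (1), both $g$ and the running time are in $\mathfrak F_{\alpha+1}$.

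If $X$ is monotone, first add to each patch the periods $(e,e)$ for all unit vectors $e$. The result is still a patch, and $X\cap L_j$ is now monotone.

(2) For every $m$-space $A$, approximate $X\cap A$ and split the hybridlinear sets into linear ones. Each of their points starts a ray that is eventually in $X\cap A$, so they lie in $A$. They are schemes for $X$ without equations, as one sees by writing $z+tw=(z+\|z\|w)+(t-\|z\|)w$. Their cost is a fixed iterate of $F_\alpha$.

They thus form an $m$-cover, except that their bases may lie outside $X$. The proof of Lemma IV.8 never uses this property of the given patches. Applying it with one factor yields a true $m$-cover. ∎

## V. VASSnz and Monotone eVASS

Let $\mathrm{Loop}_d(\mathcal C)$ be the class of relations $\mathrm{Rel}(\mathcal N,q,q)$, where $\mathcal N$ is a net over $\mathcal C$ of dimension at most $d$. Both main results follow from the next theorem, which is proved in Section VI.

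**Theorem V.1.** *If $\mathcal C$ is $\alpha$-tame with constant $\kappa$, then $\mathrm{Loop}_d(\mathcal C)$ is $(\alpha+d)$-tame with constant $2^{O(d+1)}\kappa$.*

**Theorem V.2.** *Let $\alpha\ge2$. Let $\mathcal C$ be approximable in $\mathfrak F_\alpha$ and effectively closed in $\mathfrak F_\alpha$ under intersection with semilinear sets. Then sections of monotone $\mathcal C$-eVASS of dimension at most $d$ are approximable in $\mathfrak F_{\alpha+d+2}$.*

*Proof.* By Lemma IV.9(2) and Theorem V.1, the class $\mathcal D=\mathcal C\cup\mathrm{Loop}_d(\mathcal C)$ is $(\alpha+d+1)$-tame. By Remark III.1, a section $X$ can be written as a member of $\exists\mathcal D$ in elementary time. Apply Lemma IV.9(1). The parts $X\cap L_j$ are sections of the same eVASS. ∎

**Theorem V.3.** *Sections of VASSnz of dimension at most $d$ with at most $k$ priorities are approximable in $\mathfrak F_{kd+k+d+3}$. The class of all VASSnz sections is approximable in $\mathfrak F_\omega$.*

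*Proof.* Call the first class $\mathcal S_k$, and let $\mathcal S_{-1}$ be the class of semilinear sets. We claim that, by an elementary translation,

$$\mathcal S_k\subseteq\exists\big(\mathcal S_{k-1}\cup\mathrm{Loop}_d(\mathcal S_{k-1})\big).\tag{3}$$

By Remark III.1 it suffices to express the loop relations of one SCC. An SCC without zero tests is already a net with semilinear labels. Otherwise let $j$ be its highest priority. Let $\mathcal V'$ be the SCC with the tests of priority $j$ removed. It has at most $k-1$ priorities and dimension at most $d$.

Define a net $\mathcal N$ on the same states and on the counters after the $j$-th. It has an identity edge for each removed test. For all states $p,p'$ it also has an edge $p\to p'$ labelled

$$\{(u,v)\mid ((0^j,u),(0^j,v))\in\mathrm{Rel}(\mathcal V',p,p')\}\in\mathcal S_{k-1}.$$

This label is monotone because $\mathcal V'$ tests none of the remaining counters. Runs of $\mathcal N$, padded with zeros, expand to runs of the SCC. So $\mathcal N$ has dimension at most $d$.

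Conversely, consider a run of the SCC. If it uses no removed test, it is a run of $\mathcal V'$. Otherwise cut it before the first and after the last such test. This yields a run of $\mathcal V'$, an expanded run of $\mathcal N$, and another run of $\mathcal V'$. Applying Remark III.1 to $\mathcal N$ proves (3).

Suppose $\mathcal S_{k-1}$ is $\alpha$-tame. By (3), Theorem V.1 and Lemmas IV.8 and IV.9(1), the class $\mathcal S_k$ is $(\alpha+d+1)$-tame and approximable in $\mathfrak F_{\alpha+d+1}$. Since $\mathcal S_{-1}$ is $2$-tame, we reach level

$$2+(k+1)(d+1)=kd+k+d+3.$$

The algorithm is uniform in $k$ and $d$, and the constant grows to $2^{O((k+1)(d+1))}$. On an arbitrary input of size $s$ we may take $k=d=s$. Time and threshold are then bounded by $F_{(s+1)^2+2}$ applied to an elementary function of the sizes involved. This is in $\mathfrak F_\omega$. ∎

**Corollary V.4.** *Reachability in VASSnz is in $\mathfrak F_\omega$. For dimension $d$ and $k$ priorities it is in $\mathfrak F_{kd+k+d+3}$.*

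*Proof.* Fixing the source and the target gives a section. It is non-empty exactly when its cover contains a patch. ∎

The algorithms of [5, Thm. VII.1] for boundedness, inclusion in a semilinear set and separability take approximability as a black box. They inherit the smaller index.

## VI. Approximating Loops

This section proves Theorem V.1. We describe certificates that yield schemes, and then show that a loop is either captured through a certificate or keeps a small linear form bounded.

**Setup.** Let $f=F_\alpha^\kappa$. Fix a net $\mathcal N$ over $\mathcal C$ with $n$ counters and dimension at most $d$, a state $q$, and a precision $m\ge\mathrm{size}(\mathcal N)$. Put $X=\mathrm{Rel}(\mathcal N,q,q)$.

A *move* from $p$ to $p'$ is a pair $(u,v)$ in the label of an edge $p\to p'$. A *walk* is a sequence of moves with matching states; their counter values need not match. Its *effect* is $\sum(v-u)$ and its *weight* is $\sum(1+\|u\|+\|v\|)$.

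Start a walk at a vector $x$ and add the effects of its moves one by one. Counter $j$ *blocks* if its value before some move $(u,v)$ is less than $u[j]$. We use three immediate facts.

- If no counter blocks, the walk gives a run from $x$, by monotonicity.
- A counter that starts with at least the weight of the walk does not block, and it loses at most that weight.
- A counter blocks exactly when it blocks the *reversed* walk started at the final vector. Reversal inverts the order of the moves and swaps $u$ with $v$.

For $H\ge m$, let $G_H$ be the multigraph obtained by replacing each edge of $\mathcal N$ with one edge per patch in the $H$-cover of its label. It has size $f^{O(1)}(H)$. A move of norm at most $H$ occurs in $G_H$ as a one-point patch, because it forms an $H$-space on its own.

A *patch graph* is a strongly connected subgraph $G$ of some $G_H$ that contains $q$. A walk is *along $G$* if it follows edges of $G$ and each move lies in the patch of its edge. The matrix $\Gamma$ of $G$ has two kinds of columns:

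- for each simple cycle, the sum of the effects of the bases on it;
- for each period of each edge, the effect of that period.

**Lemma VI.1.** *Let $G\subseteq G_H$ be a patch graph with matrix $\Gamma$.*

1. *Let $c$ be an integer vector, $w$ positive and $t\ge f(H+\|c\|+\|w\|)$. At every state of $G$ there is a closed walk along $G$ with effect $\Gamma(c+tw)$ and weight at most $f^{O(1)}(H+t)$.*
2. *A closed walk along $G$ has effect $\Gamma c$ for some $c\ge0$ such that every prefix has effect $\Gamma c'+e$ with $0\le c'\le c$ and $\|e\|\le\mathrm{size}(G)$. If the walk uses only bases, $\|c\|$ is at most its length.*

*Proof.* (1) The vector $c+tw$ is positive. Take each simple cycle as often as its entry prescribes. Every edge lies on a simple cycle, so these cycles form a connected balanced multigraph containing every edge. Follow an Euler tour of it.

On the first use of an edge, take its base plus all its periods with the prescribed multiplicities. This is a move by the patch property. On later uses take the base, which is a move as well.

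(2) Write each move as a base plus periods, using no periods if it is the base. Read the walk from left to right and erase a simple cycle whenever one closes. Let $c$ count the erased cycles and the periods used. At any moment the unerased edges form a simple path, whose bases contribute $e$. At the end this path is empty. ∎

**The cycle space.** Let $V$ be the span of the effects of loops at $q$, so $\dim V\le d$. A closed walk becomes a loop when started high enough. By Lemma VI.1(1), each column of the matrix of a patch graph is thus a difference of two loop effects, at any of its states. In particular, all such columns lie in $V$.

Now let $G$ be the SCC of $q$ in $G_m$. Every loop at a state of $G$ is a closed walk along $G$. By both parts of Lemma VI.1, the loops at each state of $G$ span exactly the column space of $\Gamma$. So we can compute $V$. We delete the states outside $G$, which does not change $X$. Now *every loop of $\mathcal N$ has its effect in $V$*.

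**Certificates.** Let $Z$ be a set of counters, and let $\zeta$ assign vectors $\zeta_p\in\mathbb N^Z$ to states. A pair $(u,v)$ from $p$ to $p'$ *respects $\zeta$* if $u$ equals $\zeta_p$ and $v$ equals $\zeta_{p'}$ on $Z$.

**Definition VI.2.** A *certificate of height* $W\ge m$ consists of

- a patch graph $G\subseteq G_W$, and $Z,\zeta$ such that all points of all patches of $G$ respect $\zeta$;
- patterns $\bar x,\bar y\in(\{0,\dots,W\}\cup\{\omega\})^n$ that equal $\zeta_q$ on $Z$;
- closed walks $\mathit{up}$ and $\mathit{dwn}$ at $q$ along $G$, of weight at most $W$, that use only bases.

Each counter $j\notin Z$ with $\bar x[j]\ne\omega$, started at $\bar x[j]$, must not block $\mathit{up}$ and must be strictly increased by it. The same is required of $\bar y$ and the reverse of $\mathit{dwn}$.

All certificates of height $W$ can be listed in time $f^{O(1)}(W)$.

**Lemma VI.3.** *Given a certificate of height $W$, consider the equations*

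$$y-x=\Gamma c.$$

*The unknowns are $c$ and the entries of $x,y$ marked $\omega$ in $\bar x,\bar y$. The other entries are fixed by the patterns. With output $(x,y)$, this is a scheme for $X$ of cost $f^{O(1)}(W)$.*

*Proof.* Let $(x,y,c)$ come from an integer solution and $(x',y',w)$ from a positive homogeneous solution. Thus $x'$ and $y'$ are positive on the $\omega$-entries and zero elsewhere. Let $\sigma$ be the sum of the norms of the two solutions. By Lemma VI.1(2), the effects of $\mathit{up}$ and $\mathit{dwn}$ sum to $\Gamma a$ with $\|a\|\le2W$.

Put $T=f(3W+\sigma)$, and write $t\ge T$ as $sT+t_0$ with $T\le t_0<2T$. Lemma VI.1(1) gives closed walks $\gamma$ and $\delta$ at $q$ with effects $\Gamma(c+t_0w)$ and $\Gamma(Tw-a)$. Their weights are at most some $W'=f^{O(1)}(W+\sigma)$ that does not depend on $t$. The walk

$$\mathit{up}^s\;\gamma\;\delta^s\;\mathit{dwn}^s$$

has effect $\Gamma(c+tw)$, so it leads from $x+tx'$ to $y+ty'$. We show that no counter blocks once $s\ge2W'$. This gives the threshold $(2W'+1)T$.

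The counters in $Z$ hold exactly $\zeta_p$ whenever the walk is at $p$, so they never block. Let $j\notin Z$.

If $\bar x[j]\ne\omega$, each copy of $\mathit{up}$ increases counter $j$ without being blocked by it. If $\bar x[j]=\omega$, the counter starts with at least $t-\sigma\ge sT\ge sW+s$. In both cases it does not block $\mathit{up}^s$ and is at least $s$ afterwards. Symmetrically, it does not block $\mathit{dwn}^s$ and is at least $s$ before it.

Hence the counter does not block $\gamma$, and it is at least $W'$ at both ends of $\delta^s$. Its value after $i$ copies of $\delta$ is an affine function of $i$. So it is at least $W'$ before every copy, and it does not block $\delta^s$ either. ∎

**Finding the pumps.** Rackoff's induction needs small moves, and the covers supply them. For $H\ge m$, every move has an *$H$-sample*. This is a move between the same states, of norm $f^{O(1)}(H)$, that keeps every entry which is at most $H$ and has all other entries above $H$.

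To obtain it, let the patch $b+P\mathbb N^r$ of $G_H$ $H$-capture the move, and take $b+f(H+1)P\mathbf 1$. Entries at most $H$ are constant on the patch. Any other entry is either constant on the patch too, or has a non-zero row in $P$ and so exceeds $H$.

**Lemma VI.4.** *For $B\ge m$ there is $W=f^{O(m)}(B)$, with $W\ge B$, such that the following holds. Let $p_0(x_0),\dots,p_\ell(x_\ell)$ be a loop at $q$ whose steps respect some $\zeta$ with values at most $B$. Suppose that every counter outside $Z$ exceeds $W$ somewhere on the loop. Then some closed walk at $q$ of weight at most $W$ respects $\zeta$, is not blocked from $x_0$, and ends with every counter outside $Z$ above $B$.*

*The same holds with time reversed.*

*Proof.* We define bounds $B\le W_0\le W_1\le\dots$ and prove the following by induction on $|J|$.

> Let $J$ be a set of counters outside $Z$, each exceeding $W_{|J|}$ at or after position $a$. Then there is a walk from $p_a$ to $q$ that respects $\zeta$ and has weight at most $W_{|J|}$. Started at $x_a$, it is not blocked by $J$ and ends with all of $J$ above $B$.

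For $J=\emptyset$, erase cycles from the loop after position $a$ until fewer than $|Q|$ steps remain. Replace each by its $B$-sample. This gives $W_0=f^{O(1)}(B)$.

For $|J|=i>0$, put $H=2W_{i-1}$; we will have $W_i\ge H$. Let $b\ge a$ be the first position at which a counter of $J$ exceeds $H$. Let $J'\subsetneq J$ consist of the counters that are still at most $H$ there.

Whenever two positions in $[a,b)$ agree on the state and on $J$, delete the steps between them. At most $|Q|(H+1)^n$ steps from $a$ to $b$ remain. Replace each by its $H$-sample. This preserves all entries on $Z$ and on $J$, except for the entries above $H$ in the last target. So the resulting walk respects $\zeta$ and is not blocked by $J$ from $x_a$. It ends with the values of $x_b$ on $J'$, and above $H$ on $J\setminus J'$.

The counters in $J'$ exceed $W_i$ after position $b$. Append the walk given by induction for $b$ and $J'$. The counters in $J\setminus J'$ enter it above $W_{i-1}+B$, so they do not block and they end above $B$. The total weight is bounded by some $W_i=f^{O(1)}(W_{i-1})$.

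Finally take $W=W_n$, $a=0$, and all counters outside $Z$ as $J$. The counters in $Z$ do not block because the walk respects $\zeta$. The argument is symmetric in time. ∎

**The dichotomy.** We can now capture every loop, apart from those on which a linear form stays small.

**Lemma VI.5.** *With cost $f^{O(m^2)}(m)$ one obtains a number $K$ and a list of patches of $X$ such that every loop $p_0(x_0),\dots,p_\ell(x_\ell)$ at $q$ satisfies one of the following.*

- *(i) The list $m$-captures $(x_0,x_\ell)$.*
- *(ii) Some integer row $\lambda$ with $\|\lambda\|\le K$ does not vanish on $V$ and satisfies $|\lambda(x_i-x_0)|\le K$ for all $i$.*

*Proof.* Put $B_0=m$. In round $h=0,\dots,3n$, let $W$ be the bound of Lemma VI.4 for $B_h$. Apply Lemma IV.6 to the schemes of all certificates of height $W$, and output the resulting patches. Let $B_{h+1}$ be the bound $D$ of that lemma, taken at least as large as $W$ and $\mathrm{size}(G_W)$. Finally put $K=(mD+1)E(D)$ for $D=B_{3n+1}$. The cost is as claimed.

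Given a loop, consider the $3n$ numbers $x_0[j]$, $x_\ell[j]$ and $\max_i x_i[j]$. One of the $3n+1$ disjoint intervals $(B_h,B_{h+1}]$ contains none of them. Call it $(B,D]$, and let $W$ be the height used in that round.

Let $Z$ be the set of counters that stay at most $B$. Suppose some $j\in Z$ takes two different values at the same state. The part of the loop between these two visits has its effect in $V$, and this effect is non-zero on $j$. Then (ii) holds with $\lambda$ the $j$-th unit row.

Otherwise the values on $Z$ form a function $\zeta$ of the state. Every other counter exceeds $D\ge W$ somewhere. Lemma VI.4 and its reverse give walks $\mathit{up}$ and $\mathit{dwn}$.

Let $G\subseteq G_W$ consist of a patch $W$-capturing each step of the loop, together with the one-point patches of the moves of $\mathit{up}$ and $\mathit{dwn}$. It is a union of closed walks through $q$, hence a patch graph. Its patches respect $\zeta$, because they keep entries up to $W\ge B$ constant. Obtain $\bar x,\bar y$ from $x_0,x_\ell$ by replacing the entries above $B$ with $\omega$. These data form a certificate of height $W$, and all replaced entries exceed $D$.

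Write $x_\ell-x_0=\Gamma c$ as in Lemma VI.1(2), and apply Lemma IV.7 to $\Gamma$, $c$ and $D$.

In case (a), the scheme of the certificate has a solution with all unknowns at least $D$ and with output $(x_0,x_\ell)$. Lemma IV.6 gives (i).

In case (b), the row $\lambda$ is non-zero on a column of $\Gamma$, hence on $V$. By Lemma VI.1(2), each $x_i-x_0$ equals $\Gamma c'+e$ with $0\le c'\le c$ and $\|e\|\le D$. Therefore $|\lambda(x_i-x_0)|\le E(D)+nDE(D)\le K$, which is (ii). ∎

*Proof of Theorem V.1.* We use induction on $d$. For $d=0$ the relation $X$ is the identity, and Lemma IV.5 applies.

Let $d\ge1$, and take $K$ and the list from Lemma VI.5. For each integer row $\lambda$ with $\|\lambda\|\le K$ that does not vanish on $V$, define a net $\mathcal N_\lambda$ with states $Q\times\{-K,\dots,K\}$. An edge $p\to p'$ of $\mathcal N$ with label $R$ gives edges $(p,a)\to(p',a')$ with the monotone labels

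$$\{(u,v)\in R\mid \lambda(v-u)=a'-a\}.$$

Loops of $\mathcal N_\lambda$ have their effects in $V\cap\ker\lambda$. So $\mathcal N_\lambda$ has dimension at most $d-1$. The relation

$$Y=\bigcup_{\lambda,\,a}\mathrm{Rel}\big(\mathcal N_\lambda,(q,0),(q,a)\big)$$

is contained in $X$ and contains the ends of every loop satisfying (ii). By Remark III.1 it belongs to $\exists(\mathcal C\cup\mathrm{Loop}_{d-1}(\mathcal C))$. Its size is at most some $m'=f^{O(m^2)}(m)\le F_{\alpha+1}(O(\kappa m^2))$, with $m'\ge m$.

By induction, $\mathcal C\cup\mathrm{Loop}_{d-1}(\mathcal C)$ is $(\alpha+d-1)$-tame, with some constant $\kappa'\ge\kappa$. Lemma IV.8 gives an $m'$-cover of $Y$ with cost $F_{\alpha+d}(O(\kappa'm'))$. Together with the list from Lemma VI.5, this is an $m$-cover of $X$.

Since $d\ge1$, the total cost is at most $F_{\alpha+d}^{O(\kappa')}(m)$. Each dimension thus adds one level and multiplies the constant by an absolute factor. ∎

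## VII. Conclusion

Approximations that respect all small linear equations compose, so each loop relation can be analysed on its own. Each dimension then costs one level of the fast-growing hierarchy, and each priority costs $d+1$ levels. Two questions remain.

1) Must the level depend on the number of priorities? This was asked in [5], and our bound still contains the product $kd$.

2) Patches describe only the interior directions of a set. Can the same induction also track boundary directions, and so shorten the proof in [5] that semilinearity is decidable?
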